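\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\WCWO}{\mathsf{WCWO}}
\newcommand{\UC}{\mathsf{UC}_{\N^\N}}
\newcommand{\CN}{\mathsf{C}_{\N}}
\newcommand{\NDS}{\mathsf{NDS}_{\mathrm{WO}}}
\newcommand{\NIAC}{\mathsf{NIAC}_{\mathrm{WO}}}
\newcommand{\KDT}{\mathsf{KDT}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\es}{\langle\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Short proofs of reductions around $\ATR_0$]{Short proofs of some Weihrauch reductions around $\ATR_0$}
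\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goh proved that finding an embedding between two well-orderings is Weihrauch equivalent to iterating the Turing jump along a well-ordering. We give a short proof. The hard direction builds the two well-orderings directly from a tree with a unique path. It rests on two elementary identities for ranks of trees and needs no effective transfinite recursion. We also give short, self-contained proofs of Goh's companion results on Fra\"iss\'e's conjecture for well-orderings and on K\"onig's duality theorem.
\end{abstract}

\maketitle

\section{Introduction}

How much can be computed from an embedding of one well-ordering into another? An embedding onto an initial segment compares ordinals exactly, while an arbitrary embedding supplies only upper bounds. Are upper bounds enough?

In reverse mathematics they are: Friedman and Hirst \cite{fh} showed that weak comparability of well-orderings is equivalent to $\ATR_0$. Marcone asked the corresponding question for Weihrauch reducibility (see \cite{kmp}), where a single embedding must be decoded uniformly. The answer is the first main result of Goh \cite{goh}, and the main result of the journal article \cite{goh2}:
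\begin{quote}
Weak comparability of well-orderings ($\WCWO$) has the same Weihrauch degree as the construction of jump hierarchies ($\ATR$).
\end{quote}
Our purpose is to give a simpler proof (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

The difficulty lies in $\ATR\le_W\WCWO$ \cite[Theorem 6.3]{goh}. Goh's argument, adapted from Shore \cite{shore}, first passes to well-orderings with labeled successors and limits, and to a different kind of hierarchy. It then proves a uniform version of a theorem of Chen \cite{chen}. This translates each bit of the hierarchy into a pair of trees by effective transfinite recursion, with rank estimates at every step, and then into a well-ordering. A further recursion produces a $\Pi^0_1$ singleton, whose range is coded into the next level of the hierarchy and put through that translation. Finally, an embedding into the sum of the resulting orderings yields a bound for the singleton.

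We keep this last idea and remove the translation. A $\Pi^0_1$ singleton already comes with a tree $T$, and the subtree of $T$ above $\sigma$ is ill-founded exactly when $\sigma$ lies on the path. Since the path is unique, products of pairs of these subtrees bound the ranks of all the well-founded ones. So the required well-orderings can be written down from $T$ in one formula (Lemma \ref{lem:blocks}). Chen's theorem, the labels, the change of hierarchy and the effective transfinite recursions all disappear from this direction.

The individual tools are known. Products of trees, and their use for bounding ordinals, are the double descent technique of \cite[\S V.6]{simbook}. Kihara, Marcone and Pauly \cite[\S5]{kmp} used that technique for embeddings onto initial segments. Lemma \ref{lem:rank}(2) is a variant of a calculation of Greenberg and Montalb\'an \cite{gm} which Goh also uses.

The proof of the main theorem occupies sections \ref{sec:trees} and \ref{sec:main}. The remaining sections are supplements. Section \ref{sec:fraisse} applies the same well-orderings to Fra\"iss\'e's conjecture. Section \ref{sec:kdt}, which is independent, proves the second main result of \cite{goh}:
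\begin{quote}
K\"onig's duality theorem and two-sided $\ATR$ have the same arithmetic Weihrauch degree (Theorems \ref{thm:kdt1} and \ref{thm:kdt2}).
\end{quote}

\section{Background}

\subsection{Trees and orderings}

Fix a computable pairing bijection $\langle\cdot,\cdot\rangle$ and a computable bijective coding $\sigma\mapsto\#\sigma$ of $\N^{<\N}$. We require that $\#\sigma$ bounds every entry of $\sigma$ and increases when $\sigma$ is extended.

A \emph{tree} is a nonempty prefix-closed subset of $\N^{<\N}$. For $\sigma\in T$, let $T_\sigma=\{\rho:\sigma^\frown\rho\in T\}$. We write $T_i$ for $T_{\langle i\rangle}$. The \emph{rank} of a well-founded tree is
\[ \rk T=\sup\{\rk T_i+1:\langle i\rangle\in T\}. \]
An ill-founded tree has rank $\infty$, which exceeds every ordinal.

Trees, graphs and orderings are given by characteristic functions, so sums of sequences of orderings are uniformly computable. An \emph{embedding} is a strictly increasing map. We write $\otp L$ for the order type of a well-ordering $L$, and $|a|_L$ for the order type of the set of predecessors of $a$.

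Given sets $\langle X_a\rangle_{a\in L}$, let $X_{<b}=\{\langle a,n\rangle: a<_Lb,\ n\in X_a\}$. The sequence is a \emph{jump hierarchy on $L$ starting with $A$} if $L$ has a first element, $X_b=A$ for that element $b$, and $X_b=(X_{<b})'$ for all other $b$.

\subsection{Problems and reductions}

We write $P\le_WQ$ if one computable functional turns each $P$-instance into a $Q$-instance, and another turns the $P$-instance and any solution of that $Q$-instance into a $P$-solution. With arithmetic functionals we obtain $\le_W^{\mathrm{arith}}$. To prove $P\le_WR\ast Q$, it suffices to solve $P$ by a uniform computation which calls $Q$ once and then $R$ once.

\begin{defn}
We use the following problems.
\begin{itemize}
\item $\ATR$: from a nonempty well-ordering $L$ and a set $A$, find the jump hierarchy on $L$ starting with $A$.
\item $\WCWO$: from two well-orderings, find an embedding between them, in either direction.
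\item $\UC$: from a tree with exactly one path, find the path.
\item $\CN$: from an enumeration of a proper subset of $\N$, find a number outside it.
\item $\LPO$: decide a $\Sigma^0_1$ statement about the input.
\end{itemize}
\end{defn}

\subsection{Unique paths}

The next two facts are standard.

\begin{prop}\label{prop:uc}
$\ATR\le_W\UC$.
\end{prop}
\begin{proof}
Code a hierarchy by $X=\{\langle b,n\rangle:b\in L,\ n\in X_b\}$. The condition defining each bit of $X$ is a Boolean combination of $\Sigma^0_1$ statements about $L$, $A$ and $X$. So the jump hierarchy is the unique $X$ satisfying a formula $\forall n\exists s\,R(n,X\restriction s)$, where $R$ is uniformly decidable from $L\oplus A$.

Let $T$ consist of the strings of pairs $\langle x(n),s(n)\rangle_{n<k}$ such that $x$ is binary and, whenever $s(n)\le k$, the number $s(n)$ is the least $s$ with $R(n,x\restriction s)$. Then $T$ is a tree. Its only path lists the bits of $X$ together with their least witnesses.
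\end{proof}

\begin{lem}\label{lem:bound}
Let $T$ have unique path $f$, and let $g:\N\to\N$. The statement that $g$ fails to majorize $f$ is uniformly $\Sigma^0_1$ in $T\oplus g$. If $g$ majorizes $f$, then $T\oplus g$ uniformly computes $f$.
\end{lem}
\begin{proof}
Apply K\"onig's lemma to $\{\sigma\in T:\forall n<|\sigma|\ \sigma(n)\le g(n)\}$. This tree is finite exactly when $g$ fails to majorize $f$. Otherwise, for each $k$, it has a level $m\ge k$ on which all nodes have the same first $k$ entries. Searching for such a level gives $f\restriction k$.
\end{proof}

\section{Well-orderings from trees}\label{sec:trees}

We need two computable operations.

\begin{defn}
The \emph{product} $S\otimes T$ is the tree of all strings of pairs $\langle\sigma(n),\tau(n)\rangle_{n<k}$, where $\sigma\in S$ and $\tau\in T$ have the same length $k$. Let $\Lambda(S)$ be the set $S\otimes\N^{<\N}$, ordered lexicographically with each string before its extensions. Its first element is $\es$.
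\end{defn}

Recall that the ordinals below $\omega^\gamma$ are closed under addition.

\begin{lem}\label{lem:rank}
Let $S$ and $T$ be trees.
\begin{enumerate}
\item $\rk(S\otimes T)=\min(\rk S,\rk T)$.
\item If $S$ is well-founded, then $\Lambda(S)$ is a well-ordering of type $\omega^{\rk S}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A tree $U$ has rank at least $\gamma$ if and only if, for each $\beta<\gamma$, some $U_i$ has rank at least $\beta$. Also $(S\otimes T)_{\langle i,j\rangle}=S_i\otimes T_j$. By induction on $\gamma$, a product has rank at least $\gamma$ if and only if both factors do.

(2) We use induction on $\gamma=\rk S$. If $\gamma=0$, then $\Lambda(S)$ is one point. Otherwise it is one point followed by an $\omega$-sum of copies of the orderings $\Lambda(S_i)$, each occurring infinitely often. Every summand has type $\omega^{\rk S_i}<\omega^\gamma$, so the total is at most $\omega^\gamma$. Because of the repetitions, it is at least $\sup_i\omega^{\rk S_i+1}=\omega^\gamma$.
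\end{proof}

The following lemma takes the place of Chen's theorem.

\begin{lem}\label{lem:blocks}
From a tree $T$ with unique path $f$, we can uniformly compute well-orderings $\langle K_\sigma\rangle_{\sigma\in T}$, each with first element $\es$, such that for some ordinal $\alpha$:
\begin{itemize}
\item if $\sigma\prec f$, then $\otp K_\sigma=\omega^\alpha$;
\item if $\sigma\not\prec f$, then $\otp K_\sigma<\omega^\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
Let $B$ be the tree whose root has one child for each pair of distinct $\sigma,\tau\in T$ of equal length, with $T_\sigma\otimes T_\tau$ as the subtree at that child. At most one of $\sigma,\tau$ is a prefix of $f$, so at least one factor is well-founded. Hence $B$ is well-founded. Put $\alpha=\rk B$ and
\[ K_\sigma=\Lambda(T_\sigma\otimes B). \]
By Lemma \ref{lem:rank}, $K_\sigma$ is a well-ordering of type $\omega^{\min(\rk T_\sigma,\alpha)}$. If $\sigma\prec f$, then $\rk T_\sigma=\infty$. If not, take $\tau=f\restriction|\sigma|$. Since $\rk T_\tau=\infty$, we have $\rk T_\sigma=\rk(T_\sigma\otimes T_\tau)<\alpha$.
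\end{proof}

We call the $K_\sigma$ \emph{blocks}, and always add them in increasing order of $\#\sigma$. If a finite set $E\subseteq T$ contains exactly $p$ prefixes of $f$, then
\begin{equation}\label{eq:count}
\omega^\alpha\cdot p\ \le\ \otp\sum_{\sigma\in E}K_\sigma\ <\ \omega^\alpha\cdot(p+1).
\end{equation}
Indeed, by induction on $|E|$, the sum has type $\omega^\alpha\cdot p+\beta$ for some $\beta<\omega^\alpha$.

\section{Reducing $\ATR$ to $\WCWO$}\label{sec:main}

\begin{thm}\label{thm:main}
$\ATR\le_W\UC\le_W\WCWO$.
\end{thm}
\begin{proof}
The first reduction is Proposition \ref{prop:uc}. For the second, let $T$ have unique path $f$. Using Lemma \ref{lem:blocks}, compute
\[ M=\sum_{n\in\N}K_{\es}\qquad\text{and}\qquad N=\sum_{\sigma\in T}K_\sigma. \]
The forward functional outputs the pair $(M,N+1)$.

Both $M$ and $N$ have type $\omega^\alpha\cdot\omega$, the former because $\es\prec f$ and the latter by \eqref{eq:count}. So every solution $F$ embeds $M$ into $N+1$. Its range lies in $N$, since $M$ has no last element.

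For the backward functional, let $x_n$ be the first element of summand $n$ of $M$, so that $|x_n|_M=\omega^\alpha\cdot n$. Compute
\[ g(n)=\#\sigma,\quad\text{where $K_\sigma$ is the block containing $F(x_{n+2})$.} \]
The blocks with code at most $g(n)$ have total type at least $\omega^\alpha\cdot(n+2)$. By \eqref{eq:count}, at least $n+2$ prefixes of $f$ have code at most $g(n)$. One of them has $f(n)$ as an entry, so $f(n)\le g(n)$. Now Lemma \ref{lem:bound} computes $f$.
\end{proof}

The converse reduction was known earlier \cite{kmp}. We include the routine argument for completeness.

\begin{cor}\label{cor:main}
$\WCWO\equiv_W\ATR$. The same holds if the embedding is required to map onto an initial segment.
\end{cor}
\begin{proof}
Given well-orderings $L$ and $M$, it remains to use $\ATR$ to map one of them onto an initial segment of the other. The sets $Z_a=\{c\in M:|c|_M\le|a|_L\}$ satisfy, for $a\in L$ and $c\in M$,
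\[ c\in Z_a\iff(\forall d<_Mc)(\exists b<_La)\ d\in Z_b. \]
Replace each $a\in L$ by two points $a^-<a^+$, and add one point at the bottom and three at the top. Take the jump hierarchy $X$ on this ordering starting with $L\oplus M$. Then $X_{a^+}$ uniformly computes $(X_{<a^-})''$. By the recursion theorem, there is an index $e$ such that $\Phi_e^{X_{a^+}}(a,c)$ is the truth value of
\[ c\in M\ \wedge\ (\forall d<_Mc)(\exists b<_La)\ \Phi_e^{X_{b^+}}(b,d){\downarrow}=1, \]
as this statement is $\Pi^0_2$ in $X_{<a^-}$. By induction on $a$, the value is $Z_a(c)$. So the top column uniformly computes $(L\oplus M\oplus\langle Z_a\rangle_a)'''$. With this we compute the relation
\[ R=\Big\{(a,c):c\in Z_a\setminus\bigcup_{b<_La}Z_b\Big\}=\{(a,c):|a|_L=|c|_M\} \]
and decide whether its domain is $L$. Output $R$ if it is, and $R^{-1}$ otherwise.
\end{proof}

\section{Reducing $\ATR$ to restrictions of Fra\"iss\'e's conjecture}\label{sec:fraisse}

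An instance of $\NIAC$ is a sequence $\langle L_j\rangle_j$ of well-orderings. A solution is a pair $j\ne k$ with an embedding $L_j\to L_k$. For $\NDS$, the instance also contains embeddings $L_{j+1}\to L_j$, and the solution must have $j<k$. The iteration argument of Shore and Goh \cite[\S7]{goh} applies directly to our blocks.

\begin{thm}
$\ATR\le_W\CN\ast\NDS$ and $\ATR\le_W\CN\ast\NIAC$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:uc}, we may start from a tree $T$ with unique path $f$. Let $N_j$ be the sum of the blocks $K_\sigma$ with $|\sigma|\ge j$. Each $N_j$ has type $\omega^\alpha\cdot\omega$. For $\NDS$, use $\langle N_j\rangle_j$ with the inclusion maps. For $\NIAC$, use $\langle N_j+j\rangle_j$. In either case a solution gives $j<k$ and an embedding $F:N_j\to N_k$.

Given $m$, let $x$ be the first element of the first block of $N_j$ with code above $m$. Let $h(m)$ be the code of the block containing $F(x)$. Write $c_n=\#(f\restriction n)$. If $n\ge j$ and $m\ge c_n$, then at least $n-j+1$ blocks of type $\omega^\alpha$ precede $x$. By \eqref{eq:count}, $N_k$ has at least that many such blocks with code at most $h(m)$. Hence $h(m)\ge c_{k+n-j}\ge c_{n+1}$.

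Define $g_q(n)=h^{n+1}(q)$. For $q\ge c_j$, we get $g_q(n)\ge c_{j+n+1}\ge f(n)$. By Lemma \ref{lem:bound}, we may use $\CN$ to find some $q$ such that $g_q$ majorizes $f$, and then compute $f$.
\end{proof}

\section{K\"onig's duality theorem}\label{sec:kdt}

A \emph{K\"onig cover} of a graph is a matching together with a choice of one endpoint from each of its edges, such that the set $C$ of chosen vertices meets every edge of the graph. The problem $\KDT$ asks for a K\"onig cover of a countable bipartite graph. The problem $\ATR_2$ takes a nonempty linear ordering $L$ and a set $A$. It asks for an infinite descending sequence in $L$ or a jump hierarchy on $L$ starting with $A$, with a flag saying which.

\subsection{Reducing $\ATR_2$ to $\KDT$}

A \emph{valuation} of a directed graph is a set $W$ of vertices such that $v\in W$ if and only if some successor of $v$ is outside $W$. Valuations are complements of kernels; see \cite{bgw} for their use in expressing propositional logic.

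The next lemma replaces the analysis of nested copies of trees in \cite[\S9.1]{goh}. The doubling of children is due to Aharoni, Magidor and Shore \cite{ams}. The idea of following inconsistencies downward is taken from Goh.

\begin{lem}\label{lem:val}
From a directed graph $D$ we can uniformly compute a forest such that, given any K\"onig cover of it and one use of $\LPO$, we can compute either a valuation of $D$ or an infinite directed walk in $D$, and say which.
\end{lem}
\begin{proof}
The forest has one root labeled $v$ for each vertex $v$. Each node labeled $v$ has two children labeled $w$ for every edge $v\to w$. Given a K\"onig cover, let $U$ be the set of labels of nodes which lie in $C$ and are matched to a child. Let $V$ be the set of labels of nodes outside $C$. Both sets are c.e.\ in $D$ and the cover. Considering the roots shows that every vertex lies in $U\cup V$. Moreover:
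\begin{enumerate}
\item Each $v\in U$ has a successor in $V$. This is because the partner of a node in $C$ is outside $C$.
\item Each successor $w$ of a vertex $v\in V$ lies in $U$. Indeed, take a node $t\notin C$ labeled $v$. Both of its children labeled $w$ lie in $C$, so both are matched. At least one is not matched to $t$, and so is matched to a child.
\end{enumerate}
Ask $\LPO$ whether $U\cap V$ is empty. If so, we can compute $U$, and it is a valuation by (1) and (2). If not, (1) and (2) show that each vertex of $U\cap V$ has a successor in $U\cap V$. Repeated search gives an infinite walk.
\end{proof}

\begin{thm}\label{thm:kdt1}
$\ATR_2\le_W\LPO\ast\KDT$.
\end{thm}
\begin{proof}
Given $(L,A)$, we write the definition of a jump hierarchy as a directed graph. It has a vertex $w$, and vertices $u_b$, $z_b$, $[b,n]$, $\neg[b,n]$ for $b\in L$ and $n\in\N$. It also has a vertex $t_{b,\sigma}$ for each binary string $\sigma$ which is defined at some position $\langle a,i\rangle$ with $a<_Lb$, and which takes the value $1$ only at such positions. The edges are:
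\begin{itemize}
\item $w\to u_b$, and $u_b\to z_a$ for $a<_Lb$;
\item $\neg[b,n]\to[b,n]$;
\item $[b,n]\to u_b$ if $n\in A$, and $[b,n]\to t_{b,\sigma}$ if $\Phi^\sigma_{n,|\sigma|}(n){\downarrow}$;
\item for $a<_Lb$: $t_{b,\sigma}\to[a,i]$ if $\sigma(\langle a,i\rangle)=1$, and $t_{b,\sigma}\to\neg[a,i]$ if $\sigma(\langle a,i\rangle)=0$.
\end{itemize}
Apply Lemma \ref{lem:val}. An infinite walk visits infinitely many vertices $[b,n]$, and their first coordinates descend in $L$.

Given a valuation $W$ instead, put $X_b=\{n:[b,n]\in W\}$. No $z_a$ lies in $W$, so $u_b\notin W$ exactly when $b$ is first. Thus if $w\notin W$, then $L$ has no first element, and we find a descending sequence by search. Suppose that $w\in W$, so $L$ has a first element. We have $t_{b,\sigma}\notin W$ exactly when $\sigma\prec X_{<b}$. Therefore $n\in X_b$ if and only if either $b$ is first and $n\in A$, or $b$ is not first and $n\in(X_{<b})'$. Output $\langle X_b\rangle_{b\in L}$.
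\end{proof}

\subsection{Reducing $\KDT$ to $\ATR_2$}

We claim no new idea for this direction. The self-referential ordering is Goh's, and the matching argument goes back to \cite{ps,ams,sim94}. We arrange them so that no hyperarithmetic theory is needed.

\begin{thm}\label{thm:kdt2}
$\KDT\le_W^{\mathrm{arith}}\ATR_2$.
\end{thm}
\begin{proof}
Given $G$, find a bipartition $(P,Q)$ arithmetically and regard it as part of $G$.

\emph{The ordering.} Let $L_e$ be the relation computed by $\Phi_e^G$. Let $\Theta(e,X)$ say that $X$ is a jump hierarchy on $L_e$ starting with $G$, and that every nonempty $\Pi^{0,X}_4$ subset of $L_e$ has a least element. This is arithmetic. So $G$ uniformly computes a tree $S^e$ whose paths are the solutions of $\Theta(e,\cdot)$ together with Skolem functions. By the recursion theorem, choose $e$ such that $L=L_e$ is the Kleene--Brouwer ordering of $S^e$ with a first element added. Apply $\ATR_2$ to $(L,G)$.

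A descending sequence in $L$ arithmetically yields a path on $S^e$, hence a solution of $\Theta(e,\cdot)$, and conversely. A jump hierarchy which fails $\Theta(e,\cdot)$ arithmetically yields a descending sequence. So in every case we obtain both a descending sequence $\langle a_n\rangle_n$ and an $X$ satisfying $\Theta(e,X)$.

Let $I=\{a:\forall n\ a<_La_n\}$. Taking least elements shows that
\begin{equation}\label{eq:spill}
\text{every $\Pi^{0,X}_4$ subset of $L$ containing all the $a_n$ meets $I$.}
\end{equation}
Applied to $\{c:c>_Lb\}$, this shows that no $b\in I$ is last in $I$. Hence $\M=\{Y:\exists a\in I\ Y\le_TX_a\}$ contains $G$ and is closed under join and jump. It has an enumeration arithmetic in $X\oplus\langle a_n\rangle_n$.

\emph{Waves.} View matchings as partial injections from $P$ to $Q$, and write $N_H$ for neighborhoods in a subgraph $H$. A \emph{wave} of $H$ is a matching $F$ of $H$ with $N_H(\ran F)\subseteq\dom F$. It \emph{frees} a vertex $z\in Q$ of $H$ if $z\notin\ran F$ and $N_H(z)\subseteq\dom F$.

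We \emph{merge} waves $F_0,F_1,\dots$ by sending $x$ to $F_n(x)$ for the least possible $n$. The result is injective, since $F_m(x)=F_n(x')$ with $m<n$ forces $x'\in\dom F_m$. It is therefore a wave with domain $\bigcup_n\dom F_n$.

Merge all waves of $G$ lying in $\M$ to obtain $F^*$. Put $A=\dom F^*$ and $B=N_G(P\setminus A)$. Then $A\cup B$ meets every edge. The waves just merged have ranges disjoint from $B$ and free no vertex of $B$. It suffices to match $B$ into $P\setminus A$: adding $F^*$ then gives a K\"onig cover with $C=A\cup B$.

Call a finite matching $p$ between $P\setminus A$ and $B$ \emph{good} if no wave of $G-p$ in $\M$ frees a vertex of $B$. Here $G-p$ is $G$ without the vertices of $p$. The empty matching is good, and goodness is arithmetic in our data. So it suffices to show that a good $p$ extends by one edge to a good matching covering any given unmatched $y\in B$. We can then match the vertices of $B$ one at a time.

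\emph{The extension step.} Suppose there is no such extension, and let $H=G-p$. We claim that each $x\in N_H(y)$ is in the domain of a wave of $H$ in $\M$ whose range omits $y$. If $x\in A$, one of the waves merged into $F^*$ will do.

If $x\notin A$, then some wave $F\in\M$ of $H'=H-\{x,y\}$ frees some $z\in B$. Let $Z\subseteq\ran F\cup\{z\}$ be the least set which contains $z$ and contains $F(x')$ for all $x'\in N_{H'}(Z)$. If $x$ had no neighbor in $Z$, then $F\restriction N_H(Z)$ would be a wave of $H$ in $\M$ freeing $z$, contrary to goodness. So there is an $F$-alternating path from $z$ to $x$. Switching along it gives a matching in $\M$ with domain $\dom F\cup\{x\}$ and range $\ran F\cup\{z\}$. This is a wave of $H$ omitting $y$, which proves the claim.

Consider the set of $b\in L$ such that, for every $x\in N_H(y)$, $X_b$ computes a wave of $H$ which covers $x$ and omits $y$. This set is $\Pi^{0,X}_4$, and it contains every $a_n$ by the claim. By \eqref{eq:spill}, it contains some $b\in I$. For each $x$, take the wave with least $X_b$-index, and merge these waves. The result is arithmetic in $X_b$, so it lies in $\M$. It frees $y$, contradicting the goodness of $p$.
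\end{proof}

Since $\LPO$ can be solved arithmetically, the last two theorems give:

\begin{cor}
$\KDT\equiv_W^{\mathrm{arith}}\ATR_2$.
\end{cor}

\begin{thebibliography}{99}
\bibitem{ams} R. Aharoni, M. Magidor and R. A. Shore, \emph{On the strength of K\"onig's duality theorem for infinite bipartite graphs}, J. Combin. Theory Ser. B 54 (1992).
\bibitem{bgw} M. Bezem, C. Grabmayer and M. Walicki, \emph{Expressive power of digraph solvability}, Ann. Pure Appl. Logic 163 (2012).
\bibitem{chen} K.-H. Chen, \emph{Recursive well-founded orderings}, Ann. Math. Logic 13 (1978).
\bibitem{fh} H. Friedman and J. Hirst, \emph{Weak comparability of well orderings and reverse mathematics}, Ann. Pure Appl. Logic 47 (1990).
\bibitem{goh} J. L. Goh, \emph{Some computability-theoretic reductions between principles around $\ATR_0$}, arXiv:1905.06868 (2019).
\bibitem{goh2} J. L. Goh, \emph{Embeddings between well-orderings: computability-theoretic reductions}, Ann. Pure Appl. Logic 171 (2020), 102789.
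\bibitem{gm} N. Greenberg and A. Montalb\'an, \emph{Ranked structures and arithmetic transfinite recursion}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{kmp} T. Kihara, A. Marcone and A. Pauly, \emph{Searching for an analogue of $\ATR_0$ in the Weihrauch lattice}, J. Symb. Log. 85 (2020); arXiv:1812.01549.
\bibitem{ps} K.-P. Podewski and K. Steffens, \emph{Injective choice functions for countable families}, J. Combin. Theory Ser. B 21 (1976).
\bibitem{shore} R. A. Shore, \emph{On the strength of Fra\"iss\'e's conjecture}, in Logical Methods, Birkh\"auser, 1993.
\bibitem{sim94} S. G. Simpson, \emph{On the strength of K\"onig's duality theorem for countable bipartite graphs}, J. Symb. Log. 59 (1994).
\bibitem{simbook} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\end{thebibliography}

\end{document}
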